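\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\underline\rho}
\newcommand{\ur}{\overline\rho}
\newcommand{\lm}{\underline\mu}
\newcommand{\um}{\overline\mu}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

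\begin{center}
{\large\bf On the Well-posedness of 2-D Inhomogeneous Navier-Stokes Equations
with Bounded Density and Infinite Energy in Critical Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip

We prove that the 2-D inhomogeneous incompressible Navier-Stokes equations with
constant viscosity have a unique global solution for every initial density that
is bounded above and away from zero, and every initial momentum in
$B^{2/p-1}_{p,r}(\R^2)$ with $r<\infty$ and $2<p<p_0$. There is no smallness
assumption. The exponent $p_0>2$ is determined by the jumps of the density, and
$p_0=\infty$ if the density is continuous and has a limit at infinity. The index
$r=\infty$ is allowed when the high frequencies are small. In particular, the
initial vorticity may be any finite measure with small atomic part. For variable
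viscosity we obtain a unique local solution with the same momenta, provided that
the initial viscosity has some Sobolev regularity. The proof rests on an
$L^2_t(L^p_x)$ estimate for the Stokes system with measurable coefficients, and
on an identity for the difference of two solutions which gives uniqueness
without an $L^1_t(\mathrm{Lip})$ bound and without the restriction $p<4$.

\bigskip
\noindent{\bf Key Words:} Inhomogeneous Navier-Stokes equations; Critical Besov
spaces; Maximal regularity; Well-posedness.

\noindent{\bf AMS Subject Classification:} 35Q35; 76D03; 35B45.

\section{Introduction}

This paper is concerned with the following Cauchy problem for an incompressible
fluid of variable density in the plane:
\begin{equation}\label{INS}
\left\{\begin{aligned}
&\partial_t\rho+u\cdot\nabla\rho=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)-\dv\big(2\mu(\rho)\MM(u)\big)+\nabla\Pi=0,\\
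&\dv u=0,\\
&(\rho,\PP(\rho u))|_{t=0}=(\rho_0,\PP m_0).
\end{aligned}\right.
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $\Pi$ the pressure,
$\MM(u)=\frac12(\nabla u+\nabla u^T)$, and $\PP$ is the Leray projector. The
viscosity law $\mu$ is continuous and positive on $(0,\infty)$. The initial
momentum $m_0$ is $\rho_0u_0$ whenever this product makes sense. We always
assume that
\begin{equation}\label{bounds}
0<\lr\le\rho_0\le\ur<\infty .
\end{equation}

Weak solutions of finite energy are constructed in \cite{AKM,Lions}, and the
theory of strong solutions goes back to \cite{LS}. For constant viscosity and
under \eqref{bounds} alone, global existence and uniqueness were proved for
$u_0\in H^s$, $s>0$, by Paicu, Zhang and Zhang \cite{PZZ}, for a critical
subspace of $L^2$ by Danchin \cite{Danchin25}, and finally for all $u_0\in L^2$
by Hao, Shao, Wei and Zhang \cite{HSWZ}. See also \cite{AG,AGZ,Skondric}, and
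\cite{Violini} for patches surrounded by vacuum. All these results require
finite energy.

The system is invariant under
$(\rho,u)\mapsto(\rho(\lambda^2t,\lambda x),\lambda u(\lambda^2t,\lambda x))$.
The critical spaces for the velocity thus include $\dot B^{2/p-1}_{p,r}(\R^2)$,
which contains fields of infinite energy when $p>2$. For constant density,
global well-posedness is known for all $p,r<\infty$ \cite{GP}, and also when the
vorticity is a finite measure \cite{GMO,Kato,GG}. Densities close to a constant
are treated in critical spaces in
\cite{Danchin03,Abidi,AP,DM,HPZ1,HPZ2,DW}, among other works. Xu, Li and Zhai
\cite{XLZ} allowed large variations of the density. They proved local
well-posedness of \eqref{INS}, with $\mu$ smooth, for
\begin{equation}\label{XLZdata}
\rho_0^{-1}-1\in\dot B^{2/p}_{p,1},\qquad u_0\in\dot B^{2/p-1}_{p,1},\qquad 1<p<4,
\end{equation}
and global well-posedness if in addition $\mu$ is constant and
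$\rho_0^{-1}-1\in B^{2/p}_{p,1}$. To our knowledge this is still the best global
result in the plane for infinite energy and large density variation.

In three dimensions, the analogue of the local theorem of \cite{XLZ} is due to
Burtea \cite{Burtea}. Hao, Shao, Wei, Zhang and Zhang \cite{HSWZZ} considered
densities close to a constant in $L^\infty$ and small momenta in
$\dot B^{3/p-1}_{p,\infty}(\R^3)$. They obtained existence for $3<p<\infty$ and
uniqueness for $3<p<6$; the last bound corresponds to $p<4$ in the plane.
Existence results in subspaces of $\mathrm{BMO}^{-1}$, for nearly constant or
$C^1$ densities, are given in \cite{DV,HNSWZZ}.

Our aim is to remove from the global theorem of \cite{XLZ} the restrictions
$p<4$ and $r=1$ and the regularity of the density. Two quantities enter the
statement. The first measures the largest relative jump of the density:
\[
\kappa(\rho_0)=\sup_{x\in\R^2\cup\{\infty\}}\ \inf_{U}\
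\frac{\esssup_U\rho_0-\essinf_U\rho_0}{\esssup_U\rho_0+\essinf_U\rho_0},
\]
where $U$ runs over the neighbourhoods of $x$ in the one-point compactification
of $\R^2$. We always have $\kappa(\rho_0)\le(\ur-\lr)/(\ur+\lr)<1$, and
$\kappa(\rho_0)=0$ if $\rho_0$ is continuous and has a limit at infinity. For the
second, let $N_s$ be the norm of the operator
\[
f\longmapsto\partial_t\int_0^te^{(t-t')\Delta}\PP f(t')\,dt'
\quad\text{on }L^2(\R_+;L^s(\R^2;\mathbb C^2)),
\]
and set $M_p=\max\{1,N_{p'},N_p\}$. By maximal regularity for the heat equation
\cite{GS}, $N_s<\infty$ for $1<s<\infty$. Plancherel's theorem gives $N_2\le1$.
Hence, by the Riesz-Thorin theorem,
\begin{equation}\label{Mp}
M_p\to1\quad\text{as }p\downarrow2 .
\end{equation}

Fix $2<p<\infty$ and put $\alpha=\frac12-\frac1p$. For an interval $I$, let
$E^s(I)$ be the space of divergence free fields in
$H^1(I;L^s)\cap L^2(I;W^{2,s})$. We say that $(\rho,u)$ is a \emph{solution} of
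\eqref{INS} on $[0,T)$ if, for all $0<t_1<t_2<T$,
\begin{equation}\label{class}
\begin{gathered}
u\in E^p(t_1,t_2)\cap L^1(0,t_2;L^\infty),\qquad t^\alpha u\in L^\infty(0,t_2;L^p),\\
\rho\in L^\infty\cap C([0,t_2];L^1_{loc}),\qquad \nabla\mu(\rho)\in L^\infty(0,t_2;L^p),
\end{gathered}
\end{equation}
the equations hold on $(0,T)\times\R^2$ for some $\Pi$, $\rho(0)=\rho_0$, and
$\int(\rho u)(t)\cdot\phi\,dx\to\langle m_0,\phi\rangle$ as $t\to0$ for every
divergence free $\phi\in C_c^\infty$. We write
\[
[u]=\limsup_{t\to0}t^\alpha\|u(t)\|_{L^p},\qquad
[m_0]=\limsup_{j\to+\infty}2^{j(\frac2p-1)}\|\Delta_jm_0\|_{L^p}.
\]
Note that $[m_0]=0$ for every $m_0\in B^{2/p-1}_{p,r}$ with $r<\infty$. Our main
theorem is the following.

\begin{Theorem}\label{main}
Let $2<p<q\le\infty$, and let $\rho_0$ satisfy \eqref{bounds} and
\begin{equation}\label{jump}
M_p\,\kappa(\rho_0)<1 .
\end{equation}
Assume that $\mu(\rho_0)$ has a limit at infinity and
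$\nabla\mu(\rho_0)\in L^p\cap L^q$; this is automatic if $\mu$ is constant. There
are $c_0,C_0>0$, depending only on $p,q,\rho_0,\mu$, such that the following
holds for every $m_0\in B^{2/p-1}_{p,\infty}(\R^2)$ with $[m_0]\le c_0$.

{\rm(i)} System \eqref{INS} has a solution on some interval $[0,T)$ with
$[u]\le C_0[m_0]$. If $m_0\in B^{2/p-1}_{p,1}$, then
$\nabla u\in L^1_{loc}([0,T);L^\infty)$.

{\rm(ii)} Two solutions with data $(\rho_0,m_0)$ and $[u]\le C_0c_0$ coincide on
their common interval of existence.

{\rm(iii)} If $\mu$ is constant, the solution is global.
\end{Theorem}

\begin{Corollary}\label{cor}
Let $\mu$ be constant and let $\rho_0$ satisfy \eqref{bounds}. There are $p_0>2$,
depending only on $\ur/\lr$, and $c_1=c_1(\rho_0,\mu)>0$ such that in each of the
following cases \eqref{INS} has a global solution, which is unique in the sense
of Theorem \ref{main} for a suitable exponent.

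{\rm(a)} $m_0\in\dot B^{2/p-1}_{p,r}$ with $1\le p<p_0$ and $1\le r<\infty$.

{\rm(b)} $m_0=\rho_0u_0$, where either $u_0$ is within distance $c_1$ of
$L^{2,\infty}\cap L^\infty$ in $L^{2,\infty}$, or $u_0$ is given by the
Biot-Savart law from a finite measure whose atomic part has total variation at
most $c_1$.

{\rm(c)} $\rho_0$ is continuous and has a limit at infinity, and
$m_0\in\dot B^{2/p-1}_{p,r}$ with any $p,r\in[1,\infty)$.

{\rm(d)} $\rho_0^{-1}-1\in\dot B^{2/q}_{q,1}$ and $m_0=\rho_0u_0$ with
$u_0\in\dot B^{2/p-1}_{p,r}$, where $p,q,r\in[1,\infty)$ and
$\frac1p+\frac1q\ge\frac12$.
\end{Corollary}

\begin{Remark}
Case (d) contains all the data \eqref{XLZdata} and the endpoint $p=q=4$. Case (b)
contains all $u_0\in L^2$, as well as vortex sheets of finite mass and arbitrary
strength in a fluid with arbitrary density jumps. If $\rho_0$ is homogeneous of
degree $0$ and $u_0$ is a small point vortex at the origin, uniqueness shows that
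the solution is self-similar.
\end{Remark}

\begin{Remark}
For nonconstant $\mu$, Theorem \ref{main} admits much rougher momenta than the
local theorem of \cite{XLZ}, but its hypothesis on $\mu(\rho_0)$ is subcritical.
So in that case neither result contains the other. As in \cite{XLZ},
well-posedness means existence and uniqueness. We do not study the growth of
Besov norms in time, and we do not claim that \eqref{jump} is optimal.
\end{Remark}

The first ingredient of the proof is an $L^2_t(L^p)$ estimate for the Stokes
system with a merely measurable density (Proposition \ref{stokes}). Perturbing
maximal regularity is a familiar device for nearly constant densities
\cite{HPZ2}. To reach large jumps we combine it with \eqref{Mp}, in the manner of
Meyers' estimate for elliptic equations \cite{Meyers}, and with a localization of
the stream function. Critical bounds then follow by applying the same estimate
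on every interval $(0,\tau)$. The resulting norm is an $L^p$ version of that of
Koch and Tataru \cite{KT}. As in \cite{HSWZZ}, we prescribe the momentum rather
than the velocity.

For uniqueness we estimate the difference of the densities in a negative norm
and use a Hardy inequality in time; these ideas come from \cite{DW,HSWZ}. The new
point is the identity \eqref{key}. It avoids the gradient of the acceleration,
which is used in \cite{HSWZ}, and it holds for every finite $p$. Global existence
follows from a splitting of Calder\'on type \cite{Calderon,GP}, in which the part
of infinite energy solves a problem with a truncated density.

Section 2 collects the function spaces and the facts about transport that we
need. Section 3 is devoted to the linear theory. We prove parts (i) and (ii) of
Theorem \ref{main} in Section 4, and part (iii) and Corollary \ref{cor} in
Section 5.

\medskip
\noindent{\bf Notations:} We write $\|\cdot\|_s$ for the norm of $L^s(\R^2)$,
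$L^2_T(L^s)$ for $L^2(0,T;L^s)$, and $\|f,g\|$ for $\|f\|+\|g\|$. The subscript
$\sigma$ indicates divergence free fields, $p'$ is the conjugate exponent of $p$,
and $\nabla^\perp=(-\partial_2,\partial_1)$. The minimum and maximum of $\mu$ on
$[\lr,\ur]$ are $\lm$ and $\um$. The letter $\nu$ denotes the viscosity as a
function of $(t,x)$, and $\nu_0=\mu(\rho_0)$. Except in Section 5, constants $C$
do not depend on the length of the time interval.

\section{Preliminaries}

We use the Littlewood-Paley blocks $\Delta_j$, $j\ge-1$, and the Besov spaces
$B^s_{p,r}$ and $\dot B^s_{p,r}$ as defined in \cite{BCD}. Recall that
$\dot B^{2/s-1}_{s,r}\subset\dot B^{2/p-1}_{p,r}\subset B^{2/p-1}_{p,r}$ when
$s\le p$ and $p>2$.

\begin{Lemma}\label{data}
For $m\in B^{2/p-1}_{p,\infty}$ and $0<\tau\le1$, set
$H(\tau)=\tau^{-1/p}\|e^{t\Delta}m\|_{L^2_\tau(L^p)}$. Then $H$ is bounded and
$\limsup_{\tau\to0}H(\tau)\le C[m]$. If $m\in B^{2/p-1}_{p,1}$, then
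$\sum_{k\ge0}H(2^{-k}\tau)<\infty$. If $m\in L^p$, then
$H(\tau)\le\tau^\alpha\|m\|_p$.
\end{Lemma}
\begin{proof}
Let $\beta_j=2^{-2\alpha j}\|\Delta_jm\|_p$. For $t\le1$ and $j\ge-1$ we have
$\|e^{t\Delta}\Delta_jm\|_p\le Ce^{-c4^jt}\|\Delta_jm\|_p$. Therefore
\[
H(\tau)\le C\sum_{j\ge-1}\beta_j\min\{(4^j\tau)^\alpha,(4^j\tau)^{-1/p}\}.
\]
This gives all the assertions except the last, which is immediate.
\end{proof}

Let $E^s_0(0,T)$ be the set of $w\in E^s(0,T)$ with $w(0)=0$. Let $F_T$ be the
set of $\varphi\in E^{p'}(0,T)$ with $\varphi(T)=0$. On these spaces we use the
norm $\|w\|_{E^s}=\|\partial_tw,\nabla^2w\|_{L^2_T(L^s)}$. Integration in time
and interpolation give
\begin{equation}\label{low}
\|w\|_{L^\infty_T(L^s)}+\|\nabla w\|_{L^2_T(L^s)}\le CT^{1/2}\|w\|_{E^s}.
\end{equation}
The space $C^\infty_{c,\sigma}$ is dense in $W^{2,s}_\sigma$ for $1<s<\infty$, as
one sees by truncating the stream function. Consequently the set $\DD_T$ of
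smooth divergence free fields with compact support in $[0,T)\times\R^2$ is dense
in $F_T$.

\begin{Lemma}\label{hardy}
Let $s\in\{p',p\}$ and $\frac1{\tilde s}=\frac1s-\frac1p$. If $w\in E^s(0,T)$
vanishes at $t=0$ or at $t=T$, then
$\|t^{-\alpha}\nabla w\|_{L^2_T(L^{\tilde s})}\le C\|w\|_{E^s}$.
\end{Lemma}
\begin{proof}
Apply Duhamel's formula from the endpoint at which $w$ vanishes. Since
$\|\nabla e^{t\Delta}\|_{L^s\to L^{\tilde s}}\le Ct^{\alpha-1}$, we get
\[
t^{-\alpha}\|\nabla w(t)\|_{\tilde s}\le
C\int_0^Tt^{-\alpha}|t-t'|^{\alpha-1}\|\partial_tw(t'),\Delta w(t')\|_s\,dt'.
\]
The kernel is homogeneous of degree $-1$. Also
$\int_0^\infty|1-t'|^{\alpha-1}t'^{-1/2}dt'<\infty$, because $0<\alpha<\frac12$.
By Minkowski's inequality the kernel defines a bounded operator on $L^2(\R_+)$.
\end{proof}

We shall construct the velocity in the following scale invariant space.

\begin{Definition}
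For a divergence free field $v$, set
\[
\|v\|_{(\tau)}=\tau^{-\frac1p}\|v\|_{L^2_\tau(L^p)}
+\tau^{1-\frac1p}\|\partial_tv,\nabla^2v\|_{L^2(\tau/2,\tau;L^p)},\qquad
\|v\|_{X_T}=\sup_{0<\tau\le T}\|v\|_{(\tau)} .
\]
The space $X_T$ consists of those $v$ for which $\|v\|_{X_T}$ is finite.
\end{Definition}

On a compact interval $I$, the trace theorem gives
$E^p(I)\subset C(I;B^1_{p,2})\cap C^{1/2}(I;L^p)$. As $p>2$, the elements of
$E^p(I)$ are bounded and H\"older continuous in $(t,x)$, and their gradients lie
in $L^2(I;L^\infty)$. Rescaling from $\tau=1$, we find, with $I=[\tau/2,\tau]$,
\begin{equation}\label{emb}
\tau^\alpha\|v\|_{L^\infty(I;L^p)}+\tau^{\frac12}\|v\|_{L^\infty(I;L^\infty)}
+\tau^\alpha\|\nabla v\|_{L^2(I;L^p)}+\tau^{\frac12}\|\nabla v\|_{L^2(I;L^\infty)}
\le C\|v\|_{(\tau)} .
\end{equation}

Call a map $Z:\R^2\to\R^2$ a \emph{rearrangement} if it is continuous, preserves
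Lebesgue measure, and $Z-\mathrm{id}$ is bounded. Such a map is continuous at
infinity, so
\begin{equation}\label{kappa}
\kappa(\rho\circ Z)\le\kappa(\rho).
\end{equation}
Suppose that rearrangements $Z_n$ converge locally uniformly to $Z$, with
$Z_n-\mathrm{id}$ uniformly bounded. Testing against $C_c(\R^2)$ shows that $Z$
is a rearrangement. Approximating $f$ by continuous functions, we also get
\begin{equation}\label{comp}
f_n\to f\ \text{in }L^1_{loc}\quad\Longrightarrow\quad
f_n\circ Z_n\to f\circ Z\ \text{in }L^1_{loc}.
\end{equation}

\begin{Proposition}\label{transport}
Let $v\in L^1(0,T;L^\infty)$ belong to $E^p(t_1,T)$ for all $t_1>0$. For
$s,t\in(0,T]$, let $X(t;s,x)$ be the position at time $t$ of the trajectory of
$v$ that is at $x$ at time $s$.

{\rm(i)} The limit $Y_t=\lim_{s\to0}X(s;t,\cdot)$ is a rearrangement, and
$|Y_t-\mathrm{id}|\le\|v\|_{L^1(0,t;L^\infty)}$. For $\rho_0\in L^\infty$, the
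function $\rho_0\circ Y_t$ is the only bounded solution of
$\partial_t\rho+\dv(\rho v)=0$ in $C([0,T];L^1_{loc})$ with $\rho(0)=\rho_0$.

{\rm(ii)} Let $p<q\le\infty$, $T\le1$ and $\|v\|_{X_T}\le\eps$, where $\eps$ is
small in terms of $p$ and $q$. If $\nu_0$ is bounded and
$\nabla\nu_0\in L^p\cap L^q$, then
$\|\nabla(\nu_0\circ Y_t)\|_p\le C\|\nabla\nu_0\|_{L^p\cap L^q}$ for $t\le T$.
\end{Proposition}
\begin{proof}
(i) For $s,t>0$ the maps $X(s;t,\cdot)$ are measure preserving $C^1$
diffeomorphisms. They converge uniformly as $s\to0$, since
$v\in L^1(0,T;L^\infty)$. The function $\rho_0\circ Y_t$ is constant along
trajectories, and it is continuous in time with values in $L^1_{loc}$ by
\eqref{comp}. Conversely, any solution satisfies
$\rho(t)=\rho(s)\circ X(s;t,\cdot)$ for $s>0$. Letting $s\to0$ and using
\eqref{comp} gives $\rho(t)=\rho_0\circ Y_t$.

(ii) Set
\[
G=\sum_{k\ge0}G_k,\qquad
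G_k(x)=\int_{2^{-k-1}t}^{2^{-k}t}|\nabla v|(s,X(s;t,x))\,ds .
\]
By \eqref{emb}, there is $A=A(p)$ with $\|G_k\|_\infty\le A\eps$ and
$\|G_k\|_p\le A\eps2^{-k/p}$. Chebyshev's inequality gives, for $n\ge0$,
\[
\big|\{G>A\eps(n+1)\}\big|\le\Big|\Big\{\sum_{k\ge n}G_k>A\eps\Big\}\Big|\le C2^{-n}.
\]
Let $\frac1\gamma=\frac1p-\frac1q$. If $e^{\gamma A\eps}\le\sqrt2$, it follows
that $\int_{\{G>A\eps\}}e^{\gamma G}dx\le C$. Now
$|\nabla X(s;t,\cdot)|\le Ce^G$ for $0<s<t$. H\"older's inequality therefore yields
\[
\|\nabla(\nu_0\circ X(s;t,\cdot))\|_p\le Ce^{A\eps}\|\nabla\nu_0\|_p+C\|\nabla\nu_0\|_q .
\]
It remains to let $s\to0$.
\end{proof}

\section{Linear Stokes system with measurable coefficients}

Throughout this section we fix $0<\delta<1/M_p$, and $\rho,\nu$ are measurable
functions of $(t,x)$ with values in $[\lr,\ur]$ and $[\lm,\um]$. We first study
\[
\LL w=\PP(\rho\,\partial_tw-\nu\Delta w).
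\]
The number $\eta>0$ below is small, and depends only on
$p,\delta,\lr,\ur,\lm,\um$.

\begin{Lemma}\label{neumann}
Let $T<\infty$. Suppose that $|\rho-a|\le\delta a$ and $|\nu-b|\le\eta$ on
$(0,T)\times\R^2$, for some constants $a\in[\lr,\ur]$ and $b\in[\lm,\um]$. Then
for $s\in\{p',2,p\}$ the map $\LL:E^s_0(0,T)\to L^2_T(L^s_\sigma)$ is an
isomorphism and $\|\LL^{-1}\|\le C$. The three inverses agree on the
intersections of their domains.
\end{Lemma}
\begin{proof}
Let $Sg\in E_0^s$ be the solution of $a\partial_tw-b\Delta w=\PP g$. Rescaling
time, we have $\|a\partial_tSg\|\le M_p\|g\|$ and $\|\nabla^2Sg\|\le C\|g\|$ in
$L^2_T(L^s)$. Hence the operator
\[
Kg=(a-\rho)\partial_tSg+(\nu-b)\Delta Sg
\]
has norm at most $\delta M_p+C\eta<1$ on each of the three spaces. Since
$\LL Sg=\PP(g-Kg)$, the operator $S\sum_{n\ge0}K^n$ is a right inverse of $\LL$,
and it is given by the same formula for each $s$. If $\LL w=0$, put
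$g=(a-\rho)\partial_tw+(\nu-b)\Delta w$. Then $w=Sg$ and $g=Kg$, so $w=0$.
\end{proof}

\begin{Definition}
A \emph{frame} is a finite open cover $U_1,\dots,U_N$ of $\R^2$, where $U_1$ is
the exterior of a disc and the other sets are discs, together with constants
$a_j\in[\lr,\ur]$ and $b_j\in[\lm,\um]$. The pair $(\rho,\nu)$ \emph{fits} the
frame on $(0,T)$ if, for each $j$,
\begin{equation}\label{fit}
|\rho-a_j|\le\delta a_j,\qquad|\nu-b_j|\le\eta
\end{equation}
a.e.\ on $(0,T)\times U_j$. A time independent pair fits \emph{with margin}
$d>0$ if \eqref{fit} holds a.e.\ on the $d$-neighbourhood of $U_j$.
\end{Definition}

\begin{Remark}\label{frames}
Suppose that $\kappa(\rho_0)<\delta$ and that $\nu_0$ is continuous and has a
limit at infinity. By compactness of $\R^2\cup\{\infty\}$, the pair
$(\rho_0,\nu_0)$ fits some frame with some margin $d>0$; take for $a_j$ the
midpoint of the essential range of $\rho_0$ near $U_j$. If $Z$ is a rearrangement
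with $|Z-\mathrm{id}|\le d$, then $(\rho_0\circ Z,\nu_0\circ Z)$ fits the same
frame.
\end{Remark}

\begin{Proposition}\label{stokes}
For every frame there are $T_0\in(0,1]$ and $C$ with the following property. If
$T\le T_0$ and $(\rho,\nu)$ fits the frame on $(0,T)$, then
$\LL:E^s_0(0,T)\to L^2_T(L^s_\sigma)$ is an isomorphism and
$\|\LL^{-1}\|\le C$ for $s\in\{p',2,p\}$. The inverses for $s=2$ and $s=p$ agree
on $L^2_T(L^2_\sigma\cap L^p_\sigma)$.
\end{Proposition}
\begin{proof}
Let $(\chi_j)$ be a smooth partition of unity subordinate to $(U_j)$. Let $B$ be
a disc containing the supports of all the $\nabla\chi_j$.

\smallskip
\noindent{\bf Step 1.} The case $s=2$.

The smooth function $\hat\nu=\sum_j b_j\chi_j$ satisfies $|\nu-\hat\nu|\le\eta$.
Let $w\in E^2_0$ and $\LL w=f$. We test this equation against the divergence free
fields $-\Delta w$ and $\partial_tw$, using
\[
-\int_0^T\!\!\int\hat\nu\Delta w\cdot\partial_tw
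=\frac12\int\hat\nu|\nabla w(T)|^2+\int_0^T\!\!\int(\nabla\hat\nu\cdot\nabla w)\cdot\partial_tw .
\]
With all norms in $L^2_T(L^2)$, this gives
\[
\lm\|\Delta w\|\le\|f\|+\ur\|\partial_tw\|,\qquad
\lr\|\partial_tw\|\le\|f\|+\eta\|\Delta w\|+\|\nabla\hat\nu\|_\infty\|\nabla w\|.
\]
If $\eta\le\lr\,\lm/(4\ur)$ and $T_0$ is small, \eqref{low} yields
$\|w\|_{E^2}\le C\|f\|$. The same estimate holds for the coefficients
$(1-\theta)(\lr,\lm)+\theta(\rho,\nu)$, uniformly in $\theta\in[0,1]$. By the
method of continuity, $\LL$ is an isomorphism.

\smallskip
\noindent{\bf Step 2.} Localization.

Let $\LL_j$ be the operator whose coefficients equal $(\rho,\nu)$ on $U_j$ and
$(a_j,b_j)$ elsewhere. Lemma \ref{neumann} applies to $\LL_j$. For $w\in E^s_0$,
write $w=\nabla^\perp\psi$ with $\int_B\psi\,dx=0$, and set
\[
\Lambda_jw=\nabla^\perp(\chi_j\psi)=\chi_jw+\psi\nabla^\perp\chi_j\in E^s_0 .
\]
Then $\sum_j\Lambda_jw=w$. Suppose that $f\in L^2_T(L^s)$, and that either
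$\LL w=\PP f$ or $\LL_jw=\PP f$. In both cases
$\rho\partial_tw-\nu\Delta w+\nabla\pi=f$ on $U_j$, for some $\pi$ with
$\nabla\pi\in L^2_T(L^s)$ and $\int_B\pi\,dx=0$. Since $\PP\nabla(\chi_j\pi)=0$,
\begin{equation}\label{loc}
\LL\Lambda_jw=\LL_j\Lambda_jw=\PP(\chi_jf+k_j),
\end{equation}
where
\[
k_j=\pi\nabla\chi_j+\rho\,\partial_t\psi\,\nabla^\perp\chi_j
-\nu\big(2\nabla\chi_j\cdot\nabla w+w\Delta\chi_j+\Delta(\psi\nabla^\perp\chi_j)\big).
\]
The field $k_j$ is supported in $B$. By Poincar\'e's inequality, the norms of
$\pi,\partial_t\psi,\psi,w,\nabla w$ in $L^2_T(W^{1,s}(B))$ are at most
$C(\|w\|_{E^s}+\|f\|_{L^2_T(L^s)})$. If $s,s_1\in\{p',2,p\}$ and one of the two
equals $2$, then $W^{1,s}(B)\subset L^{s_1}(B)$ because the dimension is two. For
such pairs,
\begin{equation}\label{kj}
\|k_j\|_{L^2_T(L^s\cap L^{s_1})}\le C\big(\|w\|_{E^s}+\|f\|_{L^2_T(L^s)}\big).
\end{equation}

\smallskip
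\noindent{\bf Step 3.} Change of exponent.

Let $(s,s_1)$ be as in \eqref{kj}. Suppose that $w\in E^s_0$ and $\LL w=\PP f$
with $f\in L^2_T(L^s\cap L^{s_1})$. By \eqref{loc}, \eqref{kj} and Lemma
\ref{neumann}, each $\Lambda_jw$ lies in $E_0^{s_1}$. Hence $w\in E_0^{s_1}$ and
\begin{equation}\label{transfer}
\|w\|_{E^{s_1}}\le C\big(\|w\|_{E^s}+\|f\|_{L^2_T(L^s\cap L^{s_1})}\big).
\end{equation}
Taking $s_1=2$ and using Step 1, we see that $\LL$ is injective on $E^p_0$ and on
$E^{p'}_0$.

\smallskip
\noindent{\bf Step 4.} Surjectivity.

Let $s\in\{p',p\}$ and $f\in L^2_T(L^s_\sigma)$. Put
$z=\sum_j\Lambda_j\LL_j^{-1}f$. By \eqref{loc} and \eqref{kj}, we have
$\LL z=f+\PP k$ with
\[
\|z\|_{E^s}+\|k\|_{L^2_T(L^s\cap L^2)}\le C\|f\|_{L^2_T(L^s)} .
\]
Step 1 provides $y\in E_0^2$ with $\LL y=\PP k$. By \eqref{transfer},
$y\in E^s_0$ and $\|y\|_{E^s}\le C\|f\|_{L^2_T(L^s)}$. Thus $w=z-y$ solves
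$\LL w=f$ with the required bound. The agreement of the inverses follows from
Step 3.
\end{proof}

We now add the lower order terms and the initial data. Given a divergence free
field $v$, define
\begin{align*}
\cA w&=\PP\big(\rho(\partial_tw+v\cdot\nabla w)-\dv(2\nu\MM(w))\big),\\
\cA^*\varphi&=\PP\big(-\rho(\partial_t\varphi+v\cdot\nabla\varphi)-\dv(2\nu\MM(\varphi))\big).
\end{align*}

\begin{Proposition}\label{linear}
For every frame there are $\eps_1>0$ and $C$ with the following property. Let
$T\le T_0$, and let $(\rho,\nu)$ fit the frame on $(0,T)$. Assume that
$\rho\in C([0,T];L^1_{loc})$, that $\partial_t\rho+\dv(\rho v)=0$, and that
\begin{equation}\label{drift}
\esssup_{0<t<T}\ t^\alpha\|v(t),\nabla\nu(t)\|_p\le\eps_1 .
\end{equation}

{\rm(i)} For $\tau\le T$, the maps $\cA:E^p_0(0,\tau)\to L^2_\tau(L^p_\sigma)$ and
$\cA^*:F_\tau\to L^2_\tau(L^{p'}_\sigma)$ are isomorphisms, and their inverses
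have norm at most $C$.

{\rm(ii)} For $m_0\in B^{2/p-1}_{p,\infty}$ there is a unique
$w\in L^2_T(L^p_\sigma)$ such that
\begin{equation}\label{weak}
\int_0^T\!\!\int w\cdot\cA^*\varphi=\langle m_0,\varphi(0)\rangle
\qquad\text{for all }\varphi\in\DD_T .
\end{equation}
It belongs to $X_T$. With $H$ defined from $m_0$ as in Lemma \ref{data},
\begin{equation}\label{critical}
\|w\|_{(\tau)}\le C\tau^{-1/p}\|w\|_{L^2_\tau(L^p)}\le C^2H(\tau),\qquad0<\tau\le T .
\end{equation}

{\rm(iii)} Let $w\in E^p(t_1,T)$ for all $t_1>0$, and let
$t^\alpha w\in L^\infty_T(L^p)$. Then \eqref{weak} holds if and only if
$\cA w=0$ on $(0,T)$ and
$\int(\rho w)(t)\cdot\phi\to\langle m_0,\phi\rangle$ as $t\to0$ for all
$\phi\in C^\infty_{c,\sigma}$.
\end{Proposition}
\begin{proof}
(i) For divergence free $w$ we have
$\dv(2\nu\MM(w))=\nu\Delta w+2\MM(w)\nabla\nu$. By Lemma \ref{hardy}, H\"older's
inequality and \eqref{drift}, the first order terms of $\cA$ and $\cA^*$ have
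operator norm at most $C\eps_1$. The principal parts are invertible by
Proposition \ref{stokes}, which we apply to $\cA^*$ after reversing time. This
proves (i) for small $\eps_1$.

(ii) For $\varphi\in\DD_\tau$,
\[
|\langle m_0,\varphi(0)\rangle|
=\Big|\int_0^\tau\!\!\int e^{t\Delta}m_0\cdot(\partial_t\varphi+\Delta\varphi)\Big|
\le C\tau^{1/p}H(\tau)\|\varphi\|_{E^{p'}} .
\]
By (i), $\cA^*\DD_\tau$ is dense in $L^2_\tau(L^{p'}_\sigma)$, whose dual is
$L^2_\tau(L^p_\sigma)$, and
$\|\varphi\|_{E^{p'}}\le C\|\cA^*\varphi\|_{L^2_\tau(L^{p'})}$. Taking $\tau=T$
gives the existence and uniqueness of $w$. Since $\DD_\tau\subset\DD_T$, we also
get the second inequality in \eqref{critical} for every $\tau$.

Next, for $0\le t_1<\tau$, $y\in E^p(t_1,\tau)$ and $\varphi\in\DD_\tau$, we have
\begin{equation}\label{green}
\int_{t_1}^\tau\!\!\int\big(y\cdot\cA^*\varphi-\cA y\cdot\varphi\big)
=\int(\rho\,y\cdot\varphi)(t_1)\,dx .
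\end{equation}
Indeed, the viscous terms cancel, and what remains is the continuity equation
tested against $y\cdot\varphi$. This test function is allowed, since it is in
$H^1$ with bounded support and $\rho,\rho v\in L^2_{loc}([0,T]\times\R^2)$.

Let $\theta(t)$ be smooth, with $\theta=0$ for $t\le\tau/4$, $\theta=1$ for
$t\ge\tau/2$, and $|\theta'|\le C/\tau$. Using $\theta\varphi$ in \eqref{weak},
we get
\[
\int_0^\tau\!\!\int\theta w\cdot\cA^*\varphi=\int_0^\tau\!\!\int\theta'\rho w\cdot\varphi
\qquad\text{for all }\varphi\in\DD_\tau .
\]
By \eqref{green}, the solution $y\in E^p_0(0,\tau)$ of $\cA y=\PP(\theta'\rho w)$
satisfies the same identity. Hence $\theta w=y$, and
$\|\theta w\|_{E^p}\le C\tau^{-1}\|w\|_{L^2_\tau(L^p)}$. This is the first
inequality in \eqref{critical}.

(iii) Apply \eqref{green} with $y=w$ and $\tau=T$, and let $t_1\to0$. Note that
$\|w(t_1)\|_p\|\varphi(t_1)-\varphi(0)\|_{p'}\to0$.
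\end{proof}

\section{Local well-posedness of \eqref{INS}}

Fix $\delta$ with $\kappa(\rho_0)<\delta<1/M_p$. The function $\nu_0$ is
continuous, since $\nabla\nu_0\in L^p$. By Remark \ref{frames}, $(\rho_0,\nu_0)$
fits a frame with some margin $d>0$. Let $T_0$ and $\eps_1$ be the constants
associated with this frame.

\subsection{Local existence}

\noindent{\bf Step 1.} The linearized problem.

Choose $\eps>0$ so small that Proposition \ref{transport}(ii) applies, and that
$\|v\|_{X_T}\le\eps$ implies $t^\alpha\|v(t)\|_p\le\eps_1/2$; see \eqref{emb}. If
$c_0$ is small and $[m_0]\le c_0$, Lemma \ref{data} allows us to choose
$T\le T_0$ with
\begin{equation}\label{T}
C\eps T^{1/2}\le d,\qquad CT^\alpha\|\nabla\nu_0\|_{L^p\cap L^q}\le\eps_1/2,\qquad
C\sup_{\tau\le T}H(\tau)\le\eps .
\end{equation}
Here $C$ is a large constant depending only on $p,q$ and the frame. Let
$\mathcal K=\{v\in X_T:\|v\|_{X_T}\le\eps\}$. For $v\in\mathcal K$, put
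$(\rho,\nu)(t)=(\rho_0,\nu_0)\circ Y_t$. By \eqref{emb},
$|Y_t-\mathrm{id}|\le C\eps t^{1/2}\le d$, so $(\rho,\nu)$ fits the frame.
Condition \eqref{drift} holds by Proposition \ref{transport}(ii). Let $\Phi(v)$
be the solution of \eqref{weak}. By \eqref{critical} and \eqref{T}, $\Phi$ maps
$\mathcal K$ into itself.

\smallskip
\noindent{\bf Step 2.} Compactness and continuity.

Give $\mathcal K$ the topology of locally uniform convergence on
$(0,T]\times\R^2$. It is convex. It is compact by the H\"older bounds of Section
2, Ascoli's theorem and the weak lower semicontinuity of $\|\cdot\|_{(\tau)}$.

Let $v_n\to v$ in $\mathcal K$. For $0<s<t$, Gronwall's lemma shows that the
flows $X_n(s;t,\cdot)$ converge locally uniformly to $X(s;t,\cdot)$. Moreover
$|Y^n_t-X_n(s;t,\cdot)|\le C\eps s^{1/2}$, so $Y^n_t\to Y_t$ locally uniformly.
By \eqref{comp}, $(\rho_n,\nu_n)(t)\to(\rho,\nu)(t)$ in $L^1_{loc}$ for every
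$t$, and these functions are uniformly bounded.

Along a subsequence, $w_n=\Phi(v_n)$ converges to some $w\in\mathcal K$, and
$\nabla w_n\rightharpoonup\nabla w$ in $L^2(t_1,T;L^p)$ for each $t_1>0$. We write
\eqref{weak} as
\[
\int_0^T\!\!\int\Big(-\rho_nw_n\cdot(\partial_t\varphi+v_n\cdot\nabla\varphi)
+2\nu_n\MM(w_n):\MM(\varphi)\Big)=\langle m_0,\varphi(0)\rangle .
\]
By \eqref{emb}, $\|w_n(t)\|_p+\|v_n(t)\|_p\le Ct^{-\alpha}$ with $2\alpha<1$, and
$\|\nabla w_n\|_{L^1(0,t_1;L^p)}\le Ct_1^{1/p}$. So the contribution of $(0,t_1)$
tends to $0$ with $t_1$, uniformly in $n$. On $(t_1,T)$ we can pass to the limit.
The uniqueness in Proposition \ref{linear}(ii) gives $w=\Phi(v)$. Hence $\Phi$ is
continuous.

\smallskip
\noindent{\bf Step 3.} Conclusion.

The Schauder-Tychonoff theorem provides $u\in\mathcal K$ with $\Phi(u)=u$. The
corresponding coefficients satisfy $\nu=\mu(\rho)$. By \eqref{emb} and
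Propositions \ref{transport} and \ref{linear}(iii), $(\rho,u)$ is a solution of
\eqref{INS}. From \eqref{emb}, \eqref{critical} and Lemma \ref{data} we obtain
$[u]\le C_0[m_0]$. If $m_0\in B^{2/p-1}_{p,1}$, they also give
\[
\|\nabla u\|_{L^1_T(L^\infty)}\le C\sum_{k\ge0}H(2^{-k}T)<\infty .
\]
This proves part (i) of Theorem \ref{main}.

\begin{Remark}\label{lifespan}
If $\mu$ is constant and $m_0\in L^p$, then $[u]=0$. By \eqref{T} and Lemma
\ref{data}, $T$ can then be chosen to depend only on the frame, the margin and an
upper bound for $\|m_0\|_p$.
\end{Remark}

\subsection{Uniqueness}

Let $(\rho_i,u_i)$, $i=1,2$, be solutions with the same data and with
$[u_i]\le\eps_2$. The number $\eps_2>0$ will be fixed in terms of the frame. Put
$\nu_i=\mu(\rho_i)$. By Proposition \ref{transport}(i) and \eqref{class}, for
small $T$ both pairs $(\rho_i,\nu_i)$ fit the frame on $(0,T)$, and they satisfy
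\eqref{drift} with $v=u_i$. Let $\cA_i^*$ be the corresponding operators. By
Proposition \ref{linear}(iii), $u_i$ satisfies \eqref{weak} with $\cA_i^*$. The
first inequality in \eqref{critical} then shows that, for small $T$,
\[
\eps:=\|u_1\|_{X_T}\le C\eps_2 .
\]
Set $w=u_2-u_1\in L^2_T(L^p)$ and $D=\partial_t+u_1\cdot\nabla$, and let $X$ be the
flow of $u_1$. By \eqref{emb}, if $\eps$ is small then
\begin{equation}\label{distortion}
\|\nabla X(t;s,\cdot)\|_\infty\le C(t/s)^{1/4},\qquad0<s<t\le T .
\end{equation}

\smallskip
\noindent{\bf Step 1.} The difference of the densities.

Define
\[
\zeta(t,x)=-\int_0^t\big[(\rho_2w)(s)\cdot\nabla X(t;s,\cdot)\big](X(s;t,x))\,ds ,
\]
and define $\xi$ in the same way with $\nu_2$ in place of $\rho_2$. By
\eqref{distortion},
\begin{equation}\label{zeta}
\|\zeta(t),\xi(t)\|_p\le C\int_0^t(t/s)^{1/4}\|w(s)\|_p\,ds\le Ct^{1-\alpha}.
\end{equation}
Along almost every trajectory of $u_1$, $\zeta$ is locally absolutely continuous
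on $(0,T]$ and
\begin{equation}\label{Dzeta}
D\zeta=\zeta\cdot\nabla u_1-\rho_2w .
\end{equation}
We claim that
\begin{equation}\label{divzeta}
\rho_2-\rho_1=\dv\zeta,\qquad\nu_2-\nu_1=\dv\xi .
\end{equation}
The function $\varrho=\rho_2-\rho_1$ solves
$\partial_t\varrho+\dv(\varrho u_1)=-\dv(\rho_2w)$. For $\phi\in C_c^\infty$, we
test this equation on $(s_0,t)$ against $\phi_s=\phi\circ X(t;s,\cdot)$, which is
transported by $u_1$. This gives
\[
\int\varrho(t)\phi-\int\varrho(s_0)\phi_{s_0}=\int_{s_0}^t\!\int\rho_2w\cdot\nabla\phi_s\,dx\,ds .
\]
The functions $\phi_s$ are uniformly bounded and supported in a fixed ball, and
$\varrho(s_0)\to0$ in $L^1_{loc}$ as $s_0\to0$. By the chain rule and a change of
variables, the right side tends to $-\int\zeta(t)\cdot\nabla\phi$. This proves
the first identity in \eqref{divzeta}. The second is proved in the same way,
since $\nu_i$ is transported by $u_i$.

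\smallskip
\noindent{\bf Step 2.} An identity for the difference of the velocities.

Let $\varphi\in\DD_T$. Subtracting the two identities \eqref{weak}, we obtain
\begin{equation}\label{diff}
\int_0^T\!\!\int w\cdot\cA_2^*\varphi=\int_0^T\!\!\int\Big(\varrho\,u_1\cdot D\varphi
+\rho_2u_1\cdot(w\cdot\nabla\varphi)-2(\nu_2-\nu_1)\MM(u_1):\MM(\varphi)\Big).
\end{equation}
For a.e.\ $t$, \eqref{divzeta} gives
\begin{equation}\label{ibp}
\int\varrho\,u_1\cdot D\varphi=-\int(\zeta\cdot\nabla u_1)\cdot D\varphi
-\int u_1\cdot(\zeta\cdot\nabla D\varphi).
\end{equation}
We have $D\partial_j\varphi=\partial_jD\varphi-\partial_ju_1\cdot\nabla\varphi$.
Together with \eqref{Dzeta}, this yields
\[
D(\zeta\cdot\nabla\varphi)=\zeta\cdot\nabla D\varphi-\rho_2w\cdot\nabla\varphi .
\]
Take the scalar product with $u_1$ and integrate by parts in time along the
trajectories of $u_1$, over $(t_1,T)$. Since the flow preserves measure,
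\begin{equation}\label{cancel}
\int_{t_1}^T\!\!\int\Big(\rho_2u_1\cdot(w\cdot\nabla\varphi)-u_1\cdot(\zeta\cdot\nabla D\varphi)\Big)
=\int_{t_1}^T\!\!\int Du_1\cdot(\zeta\cdot\nabla\varphi)
+\int\big(u_1\cdot(\zeta\cdot\nabla\varphi)\big)(t_1).
\end{equation}
By \eqref{zeta}, the last term is $O(t_1^{1-2\alpha})$, and so it tends to $0$
with $t_1$. We insert \eqref{ibp} and \eqref{cancel} into \eqref{diff}, and use
\eqref{divzeta} in the viscous term. The result is
\begin{equation}\label{key}
\int_0^T\!\!\int w\cdot\cA_2^*\varphi=\int_0^T\!\!\int\Big(Du_1\cdot(\zeta\cdot\nabla\varphi)
-(\zeta\cdot\nabla u_1)\cdot D\varphi+2\,\xi\cdot\nabla\big(\MM(u_1):\MM(\varphi)\big)\Big).
\end{equation}
The estimates of the next step show that the right side converges absolutely.

\smallskip
\noindent{\bf Step 3.} Dyadic estimates.

For $k\ge0$, let $\tau_k=2^{-k}T$ and $I_k=(\tau_{k+1},\tau_k)$. The first
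inequality in \eqref{zeta} and the Cauchy-Schwarz inequality give
\[
\|\zeta,\xi\|_{L^\infty(I_k;L^p)}\le C\tau_k^{1/2}h_k,\qquad
h_k=\sum_{l\ge k}2^{-(l-k)/4}\|w\|_{L^2(I_l;L^p)} .
\]
By Young's inequality, $\|h\|_{\ell^2}\le C\|w\|_{L^2_T(L^p)}$. From \eqref{emb},
\[
\|Du_1,\nabla^2u_1\|_{L^2(I_k;L^p)}\le C\eps\tau_k^{\frac1p-1},\qquad
\|\nabla u_1\|_{L^2(I_k;L^\infty)}\le C\eps\tau_k^{-\frac12}.
\]
Let $\ell=p/(p-2)$, so that $\frac1\ell=\frac1{p'}-\frac1p=1-\frac2p$. Set
\[
e_k=\|t^{-\alpha}\nabla\varphi\|_{L^2(I_k;L^\ell)}+\|D\varphi,\nabla^2\varphi\|_{L^2(I_k;L^{p'})} .
\]
Lemma \ref{hardy} and the bound $\|u_1(t)\|_p\le Ct^{-\alpha}$ give
$\|e\|_{\ell^2}\le C\|\varphi\|_{E^{p'}}$. The integrand on the right of
\eqref{key} is at most
\[
C(|\zeta|+|\xi|)\Big((|Du_1|+|\nabla^2u_1|)|\nabla\varphi|
+|\nabla u_1|(|D\varphi|+|\nabla^2\varphi|)\Big).
\]
By H\"older's inequality, its integral over $I_k\times\R^2$ is at most
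\[
C\tau_k^{\frac12}h_k\Big(\eps\tau_k^{\frac1p-1}\tau_k^\alpha e_k+\eps\tau_k^{-\frac12}e_k\Big)
=2C\eps h_ke_k .
\]
Summing over $k$ and using Proposition \ref{linear}(i), we arrive at
\[
\Big|\int_0^T\!\!\int w\cdot\cA_2^*\varphi\Big|
\le C\eps\|w\|_{L^2_T(L^p)}\|\cA_2^*\varphi\|_{L^2_T(L^{p'})} .
\]
As $\cA_2^*\DD_T$ is dense in $L^2_T(L^{p'}_\sigma)$, it follows that
$\|w\|_{L^2_T(L^p)}\le C\eps_2\|w\|_{L^2_T(L^p)}$. We fix $\eps_2$ so that
$C\eps_2<1$, and decrease $c_0$ so that $C_0c_0\le\eps_2$. Then $u_1=u_2$ on
$(0,T)$, and so $\rho_1=\rho_2$ there.

Finally, suppose that the two solutions agree up to a time $t_*>0$ in the
interior of their common interval. By Proposition \ref{transport}(i) and
\eqref{kappa}, we have $\kappa(\rho_i(t_*))<\delta$, and $\nu_i(t_*)$ is
continuous with a limit at infinity. So this pair fits some frame with positive
margin. The shifted solutions have initial momentum in $L^p$ and satisfy
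$[u_i(t_*+\cdot)]=0$. The argument above did not use the exponent $q$, and it
shows that they agree beyond $t_*$. This proves part (ii) of Theorem \ref{main}.

\section{Global well-posedness of \eqref{INS} with constant viscosity}

Rescaling time and velocity, we may take $\mu\equiv1$. Let $(\rho,u)$ be the
maximal extension of the solution constructed in Section 4, defined on
$[0,T^*)$. We assume that $T^*<\infty$ and derive a contradiction. Constants may
now depend on $T^*$ and on the solution.

\subsection{Decomposition of the velocity}

\begin{Lemma}\label{split}
There are $t_0\in(0,T^*)$, $z\in E^p(t_0,T^*)$ and
$g\in L^2(t_0,T^*;L^2\cap L^p)$ such that $\bar u=u-z$ satisfies
$\bar u(t_0)\in C^\infty_{c,\sigma}$ and
\begin{equation}\label{ubar}
\PP\big(\rho(\partial_t\bar u+u\cdot\nabla\bar u+\bar u\cdot\nabla z)-\Delta\bar u\big)=\PP g .
\end{equation}
Moreover, $\bar u\in E^2(t_0,t_1)$ for every $t_1<T^*$.
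\end{Lemma}
\begin{proof}
Choose $t_0$ with $u(t_0)\in W^{2,p}$. Let $a_1$ be the constant attached to the
exterior set $U_1$ in the frame of Section 4. Define $\tilde\rho=\rho$ where
$|\rho-a_1|\le\delta a_1$, and $\tilde\rho=a_1$ elsewhere. Since
$\rho(t)=\rho_0\circ Y_t$ and $Y_t$ preserves measure,
\begin{equation}\label{finite}
|\{\tilde\rho(t)\ne\rho(t)\}|\le|\R^2\setminus U_1|<\infty .
\end{equation}
We now regard $\tilde\rho$ as a given coefficient and solve
\[
\PP\big(\tilde\rho(\partial_tz+z\cdot\nabla z)-\Delta z\big)=0
\ \text{ on }(t_0,T^*),\qquad z(t_0)=z_0\in W^{2,p}_\sigma .
\]
Lemma \ref{neumann} applies to $\tilde\rho$ on the whole interval $(t_0,T^*)$. If
$\widetilde\LL$ is the corresponding operator, the problem reads
\[
z=z_0+\widetilde\LL^{-1}\PP(\Delta z_0-\tilde\rho\,z\cdot\nabla z).
\]
The map $(z,z')\mapsto z\cdot\nabla z'$ is bounded from
$E^p(t_0,T^*)\times E^p(t_0,T^*)$ to $L^2(t_0,T^*;L^p)$, because
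$E^p\subset L^\infty(L^p)\cap L^2(W^{1,\infty})$. By the contraction principle,
there is a solution $z\in E^p(t_0,T^*)$ whenever $\|z_0\|_{W^{2,p}}$ is small
enough. By density, we can choose such a $z_0$ with
$u(t_0)-z_0\in C^\infty_{c,\sigma}$. Then \eqref{ubar} holds with
\[
g=(\tilde\rho-\rho)(\partial_tz+z\cdot\nabla z).
\]
This field lies in $L^2(t_0,T^*;L^p)$, and hence in $L^2(t_0,T^*;L^2)$ by
\eqref{finite}.

Let $t^\sharp$ be the supremum of the times $t<T^*$ such that
$\bar u\in E^2(t_0,t)$, with $t^\sharp=t_0$ if there are none. Suppose that
$t^\sharp<T^*$. By \eqref{kappa} and Remark \ref{frames}, $(\rho,1)$ fits a fixed
frame for $t$ near $t^\sharp$. We can find arbitrarily short intervals
$J=(t',t'')$ with $t_0\le t'\le t^\sharp<t''$ and
$\bar u(t')\in H^2\cap W^{2,p}$. The field $y=\bar u-\bar u(t')\in E^p_0(J)$
solves
\[
\LL y+\mathcal Ry=\PP f,\qquad\mathcal Ry=\PP\big(\rho(u\cdot\nabla y+y\cdot\nabla z)\big),
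\]
with $f\in L^2(J;L^2\cap L^p)$. Near $t^\sharp$ the field $u$ is bounded, and
$\nabla z\in L^2(L^\infty)$. By \eqref{low}, $\mathcal R$ therefore has norm
$O(|J|^{1/2})$ from $E^s_0(J)$ to $L^2(J;L^s)$, for $s=2$ and $s=p$. By
Proposition \ref{stokes}, if $J$ is short, the series
$y=\sum_{n\ge0}(-\LL^{-1}\mathcal R)^n\LL^{-1}\PP f$ converges in both spaces.
Thus $\bar u\in E^2(t_0,t'')$, which contradicts the definition of $t^\sharp$.
\end{proof}

\subsection{Energy estimates for the remainder}

\begin{Lemma}\label{energy}
We have $\bar u\in L^\infty(t_0,T^*;H^1)\cap L^2(t_0,T^*;H^2)$.
\end{Lemma}
\begin{proof}
The regularity obtained in Lemma \ref{split} justifies the following
computations. Testing \eqref{ubar} against $\bar u$ and using the continuity
equation, we get
\[
\frac12\frac d{dt}\|\sqrt\rho\,\bar u\|_2^2+\|\nabla\bar u\|_2^2
\le\ur\|\nabla z\|_\infty\|\bar u\|_2^2+\|g\|_2\|\bar u\|_2 .
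\]
Gronwall's lemma gives $\bar u\in L^\infty(t_0,T^*;L^2)$ and
$\nabla\bar u\in L^2(t_0,T^*;L^2)$.

Next, write \eqref{ubar} as $\PP(\rho\partial_t\bar u-\Delta\bar u)=\PP G$, where
$G=g-\rho(\bar u\cdot\nabla\bar u+z\cdot\nabla\bar u+\bar u\cdot\nabla z)$.
Testing against $\partial_t\bar u$ and against a small multiple of
$-\Delta\bar u$ yields
\[
\frac d{dt}\|\nabla\bar u\|_2^2+c\|\partial_t\bar u,\nabla^2\bar u\|_2^2\le C\|G\|_2^2 .
\]
Ladyzhenskaya's inequality gives
$\|\bar u\cdot\nabla\bar u\|_2^2\le C\|\bar u\|_2\|\nabla\bar u\|_2^2\|\nabla^2\bar u\|_2$.
Hence
\[
\frac d{dt}\|\nabla\bar u\|_2^2+\frac c2\|\nabla^2\bar u\|_2^2
\le C\big(\|z\|_\infty^2+\|\bar u\|_2^2\|\nabla\bar u\|_2^2\big)\|\nabla\bar u\|_2^2
+C\big(\|g\|_2^2+\|\nabla z\|_\infty^2\|\bar u\|_2^2\big).
\]
Both expressions in parentheses are integrable on $(t_0,T^*)$. A second
application of Gronwall's lemma finishes the proof.
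\end{proof}

\subsection{Proof of the global part of Theorem \ref{main}}

By Lemmas \ref{split} and \ref{energy} and the embedding $H^1\subset L^p$,
\begin{equation}\label{Lp}
\sup_{t_0<t<T^*}\|u(t)\|_p<\infty .
\end{equation}
Functions in $H^2(\R^2)$ are bounded and log-Lipschitz. So there is
$\lambda\in L^2(t_0,T^*)$ such that
\[
\|u(t)\|_\infty\le\lambda(t),\qquad
|u(t,x)-u(t,y)|\le\lambda(t)|x-y|\log\big(e+|x-y|^{-1}\big).
\]
By Osgood's theorem \cite[Chapter 3]{BCD}, the flow $X(t;s,\cdot)$ of $u$ is a
family of homeomorphisms for $s,t$ in the closed interval $[t_0,T^*]$. The map
$X(T^*;s,\cdot)$ is a uniform limit of rearrangements. Hence it is a
rearrangement, and so is its inverse.

Set $\rho^*=\rho(t_0)\circ X(t_0;T^*,\cdot)$. By \eqref{kappa},
$\kappa(\rho^*)<\delta$. Thus $(\rho^*,1)$ fits some frame with a margin
$2d^*>0$. We have $\rho(t)=\rho^*\circ X(T^*;t,\cdot)$, and
$X(T^*;t,\cdot)\to\mathrm{id}$ uniformly as $t\to T^*$. So for all $t_1$ close to
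$T^*$, the pair $(\rho(t_1),1)$ fits this same frame with margin $d^*$.

By \eqref{Lp} and Remark \ref{lifespan}, the solution with data
$(\rho(t_1),(\rho u)(t_1))$ exists for a length of time independent of $t_1$. By
uniqueness it coincides with $(\rho,u)$ as long as both are defined. For $t_1$
close to $T^*$ it extends $(\rho,u)$ beyond $T^*$, which is a contradiction.
Hence $T^*=\infty$, and Theorem \ref{main} is proved. \qed

\subsection{Proof of Corollary \ref{cor}}

By \eqref{Mp}, there is $p_0>2$, depending only on $\ur/\lr$, such that
\eqref{jump} holds for $2<p<p_0$. If $\rho_0$ is continuous and has a limit at
infinity, \eqref{jump} holds for all $p\in(2,\infty)$. Together with the
embeddings recalled in Section 2, this proves (a) and (c).

For (b), fix $p\in(2,p_0)$. The weak Young inequality gives
$\|\Delta_jf\|_p\le C2^{2\alpha j}\|f\|_{L^{2,\infty}}$. Also $[f]=0$ for
$f\in L^{2,\infty}\cap L^\infty\subset L^p$. In the first alternative we
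therefore have $[\rho_0u_0]\le C\ur c_1$.

In the second alternative, let $\omega$ be the total variation measure of the
vorticity. The Biot-Savart kernel is bounded by $C/|x|$, so
\[
|\Delta_j(\rho_0u_0)|\le C\ur\,g_j*\omega,\qquad g_j(x)=2^j(1+2^j|x|)^{-1}.
\]
We have $\|g_j\|_s=C_s2^{j(1-2/s)}$ for $s>2$. Hence
$\rho_0u_0\in B^{2/p-1}_{p,\infty}$, and the atomic part of $\omega$ contributes
at most $C\ur c_1$ to $[\rho_0u_0]$. For the nonatomic part $\omega_c$ and any
$R>0$,
\[
2^{-j}\|g_j*\omega_c\|_\infty\le\sup_x\omega_c(B(x,R))+(2^jR)^{-1}\omega_c(\R^2).
\]
The supremum tends to $0$ with $R$, so the left side tends to $0$ as
$j\to\infty$. Interpolating with the $L^s$ bound for some $s\in(2,p)$, we get
$2^{-2\alpha j}\|g_j*\omega_c\|_p\to0$. In both alternatives it is enough to
take $C\ur c_1\le c_0$.

For (d), the embeddings allow us to increase $p$ and $q$ until
$\frac1p+\frac1q=\frac12$, with $2<p,q<\infty$. The function $b=\rho_0-1$ is
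continuous and vanishes at infinity. It belongs to $\dot B^{2/q}_{q,1}$ by the
composition theorem \cite[Theorem 2.61]{BCD}. In Bony's decomposition of $bu_0$,
the two paraproducts lie in $\dot B^{2/p-1}_{p,r}$ and $\dot B^{2/q-1}_{q,1}$.
The remainder lies in $L^2$, because
\[
\sum_{|j-j'|\le1}\|\dot\Delta_jb\|_q\|\dot\Delta_{j'}u_0\|_p
\le C\|b\|_{\dot B^{2/q}_{q,1}}\|u_0\|_{\dot B^{2/p-1}_{p,\infty}} .
\]
Thus $\rho_0u_0\in\dot B^{2/P-1}_{P,\max\{r,2\}}$ with $P=\max\{p,q\}$, and (c)
applies. \qed

\end{document}
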